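\documentclass{amsart}
\usepackage{amssymb}

\title[Automorphism Groups of Normal Singularities]
{Automorphism Groups of Normal Singularities in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\name}[1]{\textsc{#1\/}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\ww}{\mathfrak w}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\OO}{\mathcal O}
\newcommand{\simto}{\xrightarrow{\sim}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
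\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\begin{document}

\begin{abstract}
We show that a complete normal local domain of characteristic $p>0$, with perfect residue field and of dimension at least two, is determined by any open subgroup of its automorphism group. More precisely, for two such rings $R$ and $S$, every topological isomorphism between open subgroups of $\Aut(R)$ and $\Aut(S)$ comes from a unique ring isomorphism. For odd $p$ this also holds in dimension one. It extends theorems of \name{Klopsch} \cite{Kl} and \name{Ershov} \cite{Er} on the Nottingham group, which concern power series in one variable and $p\geq5$.

As a consequence, we determine the automorphisms and the commensurators of the Nottingham groups in several variables, for all primes, and we show that these groups are not open in any topologically simple group.
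\end{abstract}

\maketitle

\section{Introduction}
Let $(R,\mm)$ and $(S,\nn)$ be complete noetherian normal local domains of positive dimension and of characteristic $p>0$, with perfect residue fields. For an ideal $J\subset R$ we put
$$
G(J):=\{g\in\Aut(R)\mid (g-1)R\subset J\},
$$
where $\Aut(R)$ is the group of all ring automorphisms. The normal subgroups $G(\mm^{e})$ form a basis of neighborhoods of $1$ for a group topology on $\Aut(R)$. It is profinite if the residue field is finite.

For $R=\FF_{q}[[x_{1},\ldots,x_{n}]]$ we write $\mathcal N_{n}(q):=G(\mm^{2})$. Thus $\mathcal N_{1}(q)$ is the {\it Nottingham group}, and the $\mathcal N_{n}(q)$ are the pro-$p$ groups of Cartan type $W$, cf.\ \cite{Sh}. For $p\geq5$, \name{Klopsch} proved that all automorphisms of $\mathcal N_{1}(q)$ come from automorphisms of the ring \cite{Kl}, and \name{Ershov} proved the same for isomorphisms between open subgroups of $\mathcal N_{1}(p)$ \cite{Er}. These theorems are non-linear counterparts of the rigidity theorem of \name{Pink} \cite{Pi}, see \cite{BEW}. They leave open what happens in several variables, in small characteristic, and for singular rings. In characteristic zero, a singularity can often be recovered from its Lie algebra of vector fields, see \name{Hauser--M\"uller} \cite{HM}, but in characteristic $p$ there is no exponential map to pass from the group to the Lie algebra.

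We solve the problem in all dimensions $\geq 2$, and in dimension one for odd $p$.

\begin{mthm}
Assume that $\dim R\geq2$ or that $p\neq2$. Let $U\subset\Aut(R)$ and $V\subset\Aut(S)$ be open subgroups, and let $\theta\colon U\simto V$ be an isomorphism of topological groups. Then there is a unique ring isomorphism $\phi\colon R\simto S$ such that
$$
\theta(g)=\phi\circ g\circ\phi^{-1}\quad\text{for all }g\in U.
$$
\end{mthm}

In particular, every topological automorphism of $\Aut(R)$ is inner, and $\Aut(R)$ is the commensurator of each of its open subgroups. The singularities need not be isolated.

\begin{rem}
Normality is necessary, since $k[[t^{2},t^{3}]]$ and $k[[t]]$ have the same automorphism group. It is also necessary that $V$ be open: by a theorem of \name{Camina}, every countably based pro-$p$ group is a closed subgroup of $\mathcal N_{1}(p)$ \cite{Ca}. The case $p=2$, $\dim R=\dim S=1$ is not covered by our proof, because the Witt algebra is then solvable.
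\end{rem}

The following two consequences are proved in section~\ref{part2.sec}.

\begin{cor}\label{cartan.cor}
Let $(p,n)\neq(2,1)$, and let $q,q'$ be powers of $p$. Every abstract isomorphism between subgroups of finite index of $\mathcal N_{n}(q)$ and $\mathcal N_{n'}(q')$ is induced by an isomorphism of the power series rings. In particular, it exists only if $(n,q)=(n',q')$, and
$$
\Out(\mathcal N_{n}(q))\simeq\GL_{n}(\FF_{q})\rtimes\Aut(\FF_{q}).
$$
\end{cor}

\begin{cor}\label{envelope.cor}
Assume that $\dim R\geq 2$ or that $p\neq 2$. Let $H$ be a topological group with an open subgroup isomorphic to an open subgroup of $\Aut(R)$. Then the quotient of $H$ by a discrete normal subgroup is an open subgroup of $\Aut(R)$. In particular, $H$ is not topologically simple.
\end{cor}

An automorphism close to the identity is a vector field up to an error of second order. We show that $\theta$ changes the order of contact with the identity at a linear rate, so that it induces in the limit a homomorphism of Lie rings of vector fields. This homomorphism is semilinear over the $p$-th powers, and that gives $\phi$.

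\begin{rem}
Our limit combines the graded Lie ring of a filtered group (\name{Lazard} \cite{La}) with a rescaling along an ultrafilter (\name{van den Dries--Wilkie} \cite{DW}). The recovery of scalars from a bracket goes back to the theory of the centroid (\name{Jacobson} \cite[Chap.~X]{Ja}). In the last step we compose \'etale maps constructed in both directions, as \name{Kraft--Regeta} do for automorphisms of the Lie algebra of polynomial vector fields of divergence zero \cite[section~5]{KR}.
\end{rem}

We end the introduction with the one fact about Witt algebras that we need. For an $\FF_p$-algebra $A$, the subring of $p$-th powers is denoted by $A^p$. Elements $x_{1},\ldots,x_{n}$ form a {\it $p$-basis} of $A$ if the monomials $x^{\alpha}$, $0\leq\alpha_{i}<p$, form a basis of $A$ over $A^{p}$. Put $Z:=\FF_{p}[X_{1}^{p},\ldots,X_{n}^{p}]$ and $\ww:=\Der\FF_{p}[X_{1},\ldots,X_{n}]$. This is a Lie algebra over $Z$, free of rank $np^{n}$, and a $p$-basis of $A$ gives
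$$
\Der A=\bigoplus_{i}A\,\partial_{x_i}=\ww\otimes_{Z}A^{p}.
$$

\begin{lem}\label{witt.lem}
Let $(p,n)\neq(2,1)$. There is an $\ell$ such that, for every commutative $Z$-algebra $Z'$, every $Z'$-linear endomorphism of $\ww\otimes_{Z}Z'$ is a sum of products $\ad(\delta_{1})\cdots\ad(\delta_{j})$ with $1\leq j\leq\ell$. In particular, $\ww\otimes_{Z}Z'$ is perfect.
\end{lem}
\begin{proof}
The sums of non-empty products of operators $\ad(\delta)$ form a $Z$-submodule of $\operatorname{End}_{Z}(\ww)$. The fiber of $\ww$ at a point $Z\to\overline{\FF}_{p}$ is the Jacobson--Witt algebra $W(n;\underline 1)$, which is simple for $(p,n)\neq(2,1)$, see \cite[Chap.~4, \S2]{SF}. By \name{Burnside}'s theorem our submodule spans every such fiber of $\operatorname{End}_{Z}(\ww)$. So it equals $\operatorname{End}_{Z}(\ww)$, by \name{Nakayama}'s lemma. Now choose an $\ell$ which works for the elements of a basis of $\operatorname{End}_{Z}(\ww)$.
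\end{proof}

\section{Automorphisms close to the identity}
Let $A_{0}$ be a domain of characteristic $p$, let $0\neq t\in A_{0}$ satisfy $\bigcap_{e}t^{e}A_{0}=0$, and put $A:=A_{0}[1/t]$. For $f\in A$ and for an additive map $T\colon A\to A$ we define the {\it orders}
$$
\nu(f):=\sup\{e\in\ZZ\mid f\in t^{e}A_{0}\},\qquad \nu(T):=\inf_{f\neq0}\big(\nu(Tf)-\nu(f)\big).
$$
Then $\nu(TT')\geq\nu(T)+\nu(T')$. Let $\Gamma(A)$ be the group of automorphisms of $A$ preserving $\nu$. The {\it depth} of $g\in\Gamma(A)$ is $d(g):=\nu(g-1)$. The elements of depth $\geq e$ form a normal subgroup. For the commutator $(g,h):=ghg^{-1}h^{-1}$ we have
\begin{equation}\label{comm.eq}
(g,h)-1=[g-1,h-1]\,g^{-1}h^{-1},\quad\text{hence}\quad d((g,h))\geq d(g)+d(h).
\end{equation}
Assume that $A$ has a $p$-basis $x_{1},\ldots,x_{n}\in A_{0}$ such that
\begin{equation}\label{basis.eq}
t^{c}A_{0}\subset\bigoplus_{0\leq\alpha_{i}<p}A_{0}^{p}\,x^{\alpha}\quad\text{for some }c.
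\end{equation}
The {\it vector field} of $g\in\Gamma(A)$ is
$$
\xi_{g}:=\sum_{i}(gx_{i}-x_{i})\,\partial_{x_i}\in\Der A.
$$

\begin{lem}\label{calculus.lem}
There is a constant $C>0$ such that
$$
\min_{i}\nu(\delta x_{i})-C\leq\nu(\delta)\leq\min_{i}\nu(\delta x_{i})\quad\text{for all }\delta\in\Der A,
$$
and such that the following holds for $g,h\in\Gamma(A)$ with $e:=\min(d(g),d(h))>C$.
\begin{enumerate}
\item[(a)] $\nu(g-1-\xi_{g})\geq2d(g)-C$, and so $\nu(\xi_{g})=d(g)$;
\item[(b)] $\nu(\xi_{gh}-\xi_{g}-\xi_{h})\geq2e-C$;
\item[(c)] $\nu(\xi_{(g,h)}-[\xi_{g},\xi_{h}])\geq d(g)+d(h)+e-C$;
\item[(d)] $\nu(\xi_{ghg^{-1}}-g\xi_{h}g^{-1})\geq2d(h)-C$.
\end{enumerate}
\end{lem}
\begin{proof}
By (\ref{basis.eq}) every $f\in A$ has the form $f=\sum f_{\alpha}^{p}x^{\alpha}$ with $p\,\nu(f_{\alpha})\geq\nu(f)-C$, where $C:=c+p$. Hence $\nu(\partial_{x_i})\geq-C$, which gives the first claim. Next,
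$$
(g-1-\xi_{g})f=\sum_{\alpha}(gf_{\alpha}-f_{\alpha})^{p}\,g(x^{\alpha})+\sum_{\alpha}f_{\alpha}^{p}\cdot(g-1-\xi_{g})x^{\alpha}.
$$
The first sum has order $\geq p\,d(g)+\nu(f)-C$. The element $(g-1-\xi_{g})x^{\alpha}$ lies in the square of the ideal of $A_{0}$ generated by the $gx_{i}-x_{i}$, and so has order $\geq2d(g)$. This proves (a). The remaining statements follow from (a), from (\ref{comm.eq}), and from the identities $gh-1=(g-1)+(h-1)+(g-1)(h-1)$ and $ghg^{-1}-1=g(h-1)g^{-1}$.
\end{proof}

We apply this to localizations of $R$. Let $K$ be the field of fractions of $R$, let $k\subset R$ be the unique coefficient field, and put $n:=\dim R$. By the theorem of \name{Cohen--Gabber} there is a system of parameters $x=(x_{1},\ldots,x_{n})$ such that $R$ is finite over $k[[x]]$ and the extension of the fields of fractions is separable (see \cite[Exp.~IV, Th.~2.1.1]{ILO} or \cite[Theorem~1.1]{KS}). Then $x$ is a $p$-basis of $K$. By \name{Hensel}'s lemma, the map $f(x)\mapsto f(x+T)$ extends uniquely to a ring homomorphism
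$$
K\to K[[T_{1},\ldots,T_{n}]],\qquad f\mapsto\sum_{\alpha}D_{\alpha}(f)\,T^{\alpha},\quad\text{with }D_{0}=\id.
$$
The $D_{\alpha}$ with $|\alpha|=1$ are the $\partial_{x_i}$. We call $(x;z)$ a {\it chart} of $R$ if $z$ is the $p$-th power of a non-zero element of $\mm$ and
$$
zR\subset\bigoplus_{0\leq\alpha_{i}<p}R^{p}x^{\alpha},\qquad z^{|\alpha|}D_{\alpha}(R)\subset R\ \text{ for all }\alpha\in\NN^{n}.
$$
Both inclusions persist if $z$ is replaced by a multiple. Automorphisms of $R$ send charts to charts.

\begin{lem}
For every $x$ as above there is a chart $(x;z)$.
\end{lem}
\begin{proof}
The first inclusion can be achieved because $R$ is finite over $R^{p}$. The second is a version of \name{Eisenstein}'s theorem, and it suffices to achieve it for each of finitely many generators $f$ of the $k[[x]]$-algebra $R$. Let $P(x;Y)\in k[[x]][Y]$ be the minimal polynomial of $f$, and put $\Delta:=\frac{\partial P}{\partial Y}(x;f)\neq0$. The polynomial
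$$
\Delta^{-2}P(x+\Delta^{2}T;f+\Delta Y)
$$
has coefficients in $R[[T]]$. Its constant coefficient lies in the ideal $(T)$, and its linear coefficient is a unit. So it has a root $Y_{0}\in(T)R[[T]]$. The uniqueness in \name{Hensel}'s lemma gives $\sum\Delta^{2|\alpha|}D_{\alpha}(f)T^{\alpha}=f+\Delta Y_{0}\in R[[T]]$.
\end{proof}

Fix a chart. For $\delta\in z^{2}\Der R$ let $J\subset zR\subset\mm^{2}$ be the ideal generated by the $\delta(x_{i})/z$, and define
$$
\tau(\delta):=\sum_{\alpha}\delta(x_{1})^{\alpha_{1}}\cdots\delta(x_{n})^{\alpha_{n}}D_{\alpha}.
$$
This series converges to a ring endomorphism of $R$ sending $x_i$ to $x_i+\delta(x_i)$, and
\begin{equation}\label{taylor.eq}
(\tau(\delta)-1)R\subset J,\qquad(\tau(\delta)-1-\delta)R\subset J^{2}.
\end{equation}
It is the identity modulo $\mm^{2}$, hence an automorphism.

Lemma~\ref{calculus.lem} applies to $(A_{0},t)=(R,z)$. For $e\geq1$ we put
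$$
P_{e}:=\{g\in\Gamma(R[1/z])\mid d(g)\geq e\}\subset\Aut(R),\qquad W_{e}:=z^{e}\Der R.
$$
Since $z$ is a $p$-th power, $W_{e}$ is the set of derivations of $R[1/z]$ of order $\geq e$. If $g\in G(z^{e+1}R)$, then $g(z)\in z(1+z^{e}R)$. Therefore
\begin{equation}\label{sandwich.eq}
G(z^{e+1}R)\subset P_{e}\subset G(z^{e}R).
\end{equation}

\begin{lem}\label{generation.lem}
\begin{enumerate}
\item[(a)] For large $e$ the maps $\tau\colon W_{e}\to P_{e}$ and $g\mapsto\xi_{g}$ are mutually inverse bijections.
\item[(b)] Let $(p,n)\neq(2,1)$. There is a $c$ such that, for all large $e$ and $e'$, the group $P_{e+e'+c}$ lies in the closure of the commutator subgroup $(P_{e},P_{e'})$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For $\delta\in W_{e}$ we have $\tau(\delta)\in P_{e-2}$ and $\xi_{\tau(\delta)}=\delta$. By Lemma~\ref{calculus.lem}(a) both maps are therefore well defined. If $\xi_{g}=\xi_{h}$, then $\xi_{h^{-1}g}=0$, and the same lemma gives $g=h$.

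(b) By Lemma~\ref{witt.lem} the Lie algebra $\Der R[1/z]$ is perfect. Since $\Der R$ is a finite $R^{p}$-module, $W_{c}\subset[\Der R,\Der R]$ for some $c$. Let $g\in P_{M}$ with $M\geq e+e'+c$. We can write $\xi_{g}=\sum_{j}[\delta_{j},\eta_{j}]$ with $\delta_{j}\in W_{e}$ and $\eta_{j}\in W_{M-c-e}\subset W_{e'}$. For $h:=\prod_{j}(\tau(\delta_{j}),\tau(\eta_{j}))$, Lemma~\ref{calculus.lem} gives
$$
\nu(g-h)\geq M-c+\min(e,e')-C.
$$
Thus $gh^{-1}\in P_{M+1}$ as soon as $\min(e,e')>c+C$. Repeating this step we obtain the claim.
\end{proof}

The groups $P_{e}$ need not be normal in $\Aut(R)$, so we compare them with normal subgroups. Let $I$ be the ideal generated by the $\Aut(R)$-orbit of $z$. Then $I=(z_{1},\ldots,z_{r})$ where each $z_{j}$ belongs to a chart. For $a,b\geq 1$ and $g\in G(I^{a})$ we have $(g-1)I^{b}\subset I^{a+b-1}$. By the identity in (\ref{comm.eq}) this implies
\begin{equation}\label{central.eq}
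(G(I^{a}),G(I^{b}))\subset G(I^{a+b-1}).
\end{equation}

\begin{lem}\label{fragment.lem}
There is a $c$ such that, for all $e\geq1$, the group $G(I^{re+c})$ lies in the closed subgroup generated by $G(z_{1}^{e}R),\ldots,G(z_{r}^{e}R)$.
\end{lem}
\begin{proof}
The module of absolute differentials $\Omega_{R}=\Omega_{R/R^{p}}$ is finite. Choose generators $df_{1},\ldots,df_{s}$ and a matrix of relations $\Lambda$. Then the derivations of $R$ with values in a module $Q$ are the solutions $u\in Q^{s}$ of $\Lambda u=0$.

Let $g\in G(I^{M})$. Modulo $I^{2M}$ the map $g-1$ is a derivation, so the vector $u:=(gf_{i}-f_{i})_{i}$ satisfies $\Lambda u\equiv0\bmod I^{2M}$. We apply the \name{Artin--Rees} lemma to the image and to the kernel of $\Lambda$. It gives a $b$, independent of $M$ and $g$, such that for $M\geq b$ the vector $u$ is congruent modulo $I^{2M-b}$ to an element of $I^{M-b}\ker\Lambda$. In other words,
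$$
(g-1-\delta)R\subset I^{2M-b}\quad\text{for some }\delta\in I^{M-b}\Der R.
$$
Write $\delta=\sum_{\mu}\mu\,\delta_{\mu}$, where $\mu$ runs through the monomials of degree $M-b$ in the $z_{j}$ and $\delta_{\mu}\in\Der R$.

Now put $c:=r+2b+4$ and assume $M\geq re+c$. Each $\mu$ is divisible by some $z_{j}^{e+1}$. Form $g_{\mu}:=\tau(\mu\delta_{\mu})$ in the chart of this $z_{j}$. By (\ref{taylor.eq}),
$$
g_{\mu}\in G(z_{j}^{e}R)\cap G(I^{M-b-1}),\qquad(g_{\mu}-1-\mu\delta_{\mu})R\subset I^{2(M-b-1)}.
$$
For $h:=\prod_{\mu}g_{\mu}$ we get $(g-h)R\subset I^{2M-2b-3}\subset I^{M+1}$. Hence $gh^{-1}\in G(I^{M+1})$, and we can iterate.
\end{proof}

\section{Valuations and iterated commutators}\label{valuation.sec}
For the ring $S$ we measure depth by valuations. Let $L$ be the field of fractions of $S$, let $k'$ be the coefficient field, and fix a chart $(y_{1},\ldots,y_{m};w)$ of $S$. Put $S_{0}:=k'[[y]]$, with field of fractions $L_{0}$. The completion of $L_{0}$ for the order of vanishing at the origin is
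$$
E_{0}=k'(y_{2}/y_{1},\ldots,y_{m}/y_{1})((y_{1})).
$$
Its elements are the series $\sum_{j\geq j_{0}}u_{j}$ where $u_{j}\in k'(y)$ is homogeneous of degree $j$. Since $L/L_0$ is separable, we have
$$
L\otimes_{L_{0}}E_{0}=E_{1}\times\cdots\times E_{s},
$$
where the $E_{i}$ are completions of $L$, finite and separable over $E_{0}$.

Let $E$ be one of $E_1,\ldots,E_s$, with normalized valuation $v$, valuation ring $\OO$ and uniformizer $\pi\in L$. Then $y$ is a $p$-basis of $E$, and $\OO$ is finite over $\OO^{p}$. So Lemma~\ref{calculus.lem} applies to $(A_{0},t)=(\OO,\pi)$. We write $v$ instead of $\nu$ in this case. Depths and vector fields of automorphisms of $S$ always refer to $E$ and $y$.

\begin{lem}\label{small.lem}
For every $M\geq1$ there is an open subgroup of $\Aut(S)$ whose elements preserve $v$ and extend to automorphisms of $E$ of depth $\geq M$.
\end{lem}
\begin{proof}
The valuation ring of $L_{0}$ is a localization of $S_{0}[y_{2}/y_{1},\ldots,y_{m}/y_{1}]$, and its integral closure in $L$ is finite. Hence $\OO\cap L$ is a localization of an algebra $S[u_{1},\ldots,u_{j}]$. Moreover, $v$ is positive on $\nn$. If $g$ is close enough to $1$, then $v(gf-f)>M$ for all $f\in S$ and for $f=u_{1},\ldots,u_j$, hence for all $f\in\OO\cap L$. Applying this to $\pi$ and to the units, we find $v(gf/f-1)\geq M$ for all $f\in L^{*}$.
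\end{proof}

We call an open subgroup $V\subset\Aut(S)$ {\it small} if, for each of the fields $E=E_{1},\ldots,E_{s}$, its elements extend to elements of $\Gamma(E)$ of depth $>C$. The lower central series of a group $N$ is denoted by $\gamma_{i}(N)$.

\begin{prop}\label{lower.prop}
Let $N\neq\{1\}$ be a normal subgroup of a small open subgroup $V$. Then there is a $C'$ such that $\gamma_{i}(N)$ contains an element of depth $\leq C'i$, for every $i\geq1$.
\end{prop}
\begin{proof}
(a) Call $\zeta\in\Der E$ a {\it limit} of $N$ if $\zeta=\lim a_{j}^{-1}\xi_{g_{j}}$, where $0\neq a_{j}\in E^{p}$, $g_{j}\in N$ and $d(g_{j})\to\infty$. We claim that the limits span $\Der E$ over $E^{p}$.

Fix $1\neq g\in N$ and $0\neq\eta\in\Der S$, and let $q$ run through the powers of $p$. The automorphisms $h_{q}:=\tau(w^{q}\eta)$ tend to $1$. For large $q$ they lie in $V$ and have depth $q\,v(w)+v(\eta)$. By Lemma~\ref{calculus.lem}(b) and (d), the vector field of $(g,h_{q})\in N$ equals
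$$
g(w)^{q}\,g\eta g^{-1}-w^{q}\eta
$$
up to an error of order $\geq2d(h_{q})-C$. Since $(g(w)/w)^{q}\to1$, the derivation $\Delta(\eta):=g\eta g^{-1}-\eta$ is a limit of $N$. Choose $f\in S^{p}$ with $g(f)\neq f$. Then
$$
\Delta(f\eta)-g(f)\Delta(\eta)=(g(f)-f)\,\eta.
$$
So the span of the limits contains $\Der S$. In particular it contains the $wy^{\alpha}\partial_{y_i}$, and the claim follows.

(b) Choose limits $\zeta_{l}$ forming a basis of $\Der E$ over $E^{p}$, scaled so that $v(\zeta_{l})\geq0$. A derivation commuting with all $\partial_{y_i}$ and all $y_{i}\partial_{y_i}$ is zero. Hence $\eta\mapsto([\zeta_{l},\eta])_{l}$ is an injective linear map of finite dimensional normed spaces over the complete field $E^{p}$. So there is a $C_{1}\geq\max_{l}v(\zeta_{l})$ with
$$
\min_{l}v([\zeta_{l},\eta])\leq v(\eta)+C_{1}\quad\text{for all }\eta\in\Der E.
$$
Choose $g_{l}\in N$ and $a_{l}\in E^{p}$ with $d(g_{l})>C+C_{1}$ and $v(a_{l}^{-1}\xi_{g_{l}}-\zeta_{l})>C_{1}$. Then $g_l\neq 1$ and $v(a_{l})\leq d(g_{l})$. For every $\eta\neq0$ there is thus an $l$ such that
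$$
v([\xi_{g_{l}},\eta])\leq v(\eta)+d(g_{l})+C_{1}.
$$
Let $1\neq h\in N$ have depth $>C+C_{1}$, and take $\eta=\xi_{h}$. The error term in Lemma~\ref{calculus.lem}(c) then has larger order than $[\xi_{g_{l}},\xi_{h}]$, and so
$$
d(h)\leq d((g_{l},h))\leq d(h)+d(g_{l})+C_{1}.
$$
Starting from $h=g_{1}$, the proposition follows by induction on $i$.
\end{proof}

\section{Equivariant \'etale homomorphisms}
In this section and the next, $\theta\colon U\simto V$ is an isomorphism of open subgroups, $V$ is small, and $E$ is one of the fields $E_{1},\ldots,E_s$. By Lemma~\ref{small.lem} we have $d(\theta(g))\to\infty$ for $g\to1$.

A ring homomorphism $\phi\colon R\to E$ is {\it equivariant} for a subgroup of $U$ if $\theta(g)\circ\phi=\phi\circ g$ for all $g$ in this subgroup. We say that $\phi$ is {\it \'etale} if it is injective and the induced map $\Omega_{K}\otimes_{K}E\to\Omega_{E}$ is bijective. No finiteness is required.

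Let $(x;z)$ be a chart of $R$. The condition on the differentials means that the $d\phi(x_{i})$ form a basis of $\Omega_{E}$. Assume only this, and let $\partial_{1}',\ldots,\partial_{n}'\in\Der E$ be the dual basis. Evaluating Lemma~\ref{calculus.lem}(a) on the $\phi(x_{i})$, we find a constant $C'$ such that
\begin{equation}\label{linear.eq}
v\Big(\xi_{\theta(g)}-\sum_{i}\phi(gx_{i}-x_{i})\,\partial_{i}'\Big)\geq2d(\theta(g))-C'
\end{equation}
for all $g\in U$ with $\theta(g)\circ\phi=\phi\circ g$.

\begin{prop}\label{unique.prop}
Let $\phi,\phi'\colon R\to E$ be \'etale and equivariant for a subgroup $P_{e}\subset U$ attached to some chart. Then $\phi=\phi'$.
\end{prop}
\begin{proof}
For $0\neq f\in R$ put $g_{j}:=\tau(fz^{j}\partial_{x_1})$ and $\eta_{j}(f):=\xi_{\theta(g_{j})}$. For large $j$ we have $1\neq g_{j}\in P_{e}$, and $d_{j}:=v(\eta_{j}(f))=d(\theta(g_j))$ tends to infinity. By (\ref{linear.eq}),
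$$
v\big(\eta_{j}(f)-\phi(z)^{j}\phi(f)\,\partial_{1}'\big)\geq2d_{j}-C'.
$$
Hence $d_{j}-j\,v(\phi(z))$ is eventually constant, and $\phi(z)^{-j}\eta_{j}(f)\to\phi(f)\partial_{1}'$. In the same way $\phi'(z)^{-j}\eta_{j}(f)\to\phi'(f)\partial_{1}''$, with $\partial_{1}''\neq0$ independent of $f$. The case $f=1$ shows that $(\phi(z)/\phi'(z))^{j}$ converges to some $\lambda$ with $\partial_{1}''=\lambda\partial_{1}'$. For general $f$ we then get $\phi'(f)\partial_{1}''=\lambda\phi(f)\partial_{1}'$, that is, $\phi'(f)=\phi(f)$.
\end{proof}

\begin{cor}\label{equiv.cor}
An \'etale homomorphism $\phi\colon R\to E$ which is equivariant for some $P_{e}$ is equivariant for $U$.
\end{cor}
\begin{proof}
For $h\in U$ the homomorphism $\phi':=\theta(h)\circ\phi\circ h^{-1}$ is \'etale and equivariant for $hP_{e}h^{-1}$. By (\ref{sandwich.eq}), the group $P_{e}\cap hP_{e}h^{-1}$ contains the group $P_{e+1}$ of the chart $(x;z\,h(z))$. Hence $\phi'=\phi$.
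\end{proof}

\begin{cor}\label{central.cor}
Let $\sigma$ be an injective endomorphism of $R$ which commutes with an open subgroup of $\Aut(R)$. If the $d\sigma(x_{i})$ form a basis of $\Omega_{K}$, then $\sigma=\id$.
\end{cor}
\begin{proof}
We may assume that the open subgroup is small. Apply the proposition, with $S=R$ and $\theta=\id$, to $\sigma$ and to the inclusion $R\subset E$.
\end{proof}

\section{Proof of the Main Theorem, part I}
We first construct $\phi$ with values in the complete field $E$.

\begin{thm}\label{local.thm}
Assume that $m=\dim S\leq n=\dim R$ and that $(p,n)\neq(2,1)$. Then $m=n$, and there is a $U$-equivariant \'etale homomorphism $\phi\colon R\to E$ with $\phi(R)\subset\OO$.
\end{thm}

Two lemmas are needed. Given a chart of $R$, we have $P_{e}\subset U$ for large $e$, and we define
$$
F(e):=\min\{d(\theta(g))\mid g\in P_{e}\}.
$$
This function is finite and non-decreasing, and it tends to infinity.

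\begin{lem}\label{slope.lem}
Let $(p,n)\neq(2,1)$. There is a chart for which $F(e)/e$ converges to a real number $\rho>0$.
\end{lem}
\begin{proof}
The subgroups $\{g\in U\mid d(\theta(g))\geq M\}$ are open, hence closed in $\Aut(R)$. So Lemma~\ref{generation.lem}(b) and (\ref{comm.eq}) give $F(e+e'+c)\geq F(e)+F(e')$ for large $e,e'$. By \name{Fekete}'s lemma, applied to $e\mapsto F(e-c)$, the quotient $F(e)/e$ has a limit in $(0,\infty]$. This holds for every chart.

Let $I=(z_{1},\ldots,z_{r})$ and $c$ be as in Lemma~\ref{fragment.lem}, and let $F_{j}$ be the function of the chart of $z_{j}$. The group $N:=U\cap G(I^{2})$ is non-trivial and normal in $U$, and $\gamma_{i}(N)\subset G(I^{i})$ by (\ref{central.eq}). Proposition~\ref{lower.prop}, applied to $\theta(N)$, gives a $g\in U\cap G(I^{re+c})$ with $d(\theta(g))\leq C'(re+c)$. By Lemma~\ref{fragment.lem} and (\ref{sandwich.eq}) we get
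$$
\min_{j}F_{j}(e-1)\leq C'(re+c)\quad\text{for all large }e.
$$
So the limit is finite for at least one $j$.
\end{proof}

\begin{lem}\label{scalar.lem}
Let $A$ be an $\FF_{p}$-algebra with a $p$-basis of $n$ elements, $(p,n)\neq(2,1)$, and put $\fg:=\Der A$. Let $\fh$ be a Lie algebra of dimension $\leq np^{n}$ over a field $Q$ of characteristic $p$, and let
$$
\Phi\colon\bigoplus_{i\geq1}\fg\,T^{i}\to\fh
$$
be a homomorphism of Lie rings, where $T$ is a variable. Assume that $\Phi(\fg T^{i})\neq0$ for all $i$. Then $\dim\fh=np^{n}$, and there is a ring homomorphism $\chi\colon A^{p}\to Q$ such that $\Phi(f\delta)=\chi(f)\Phi(\delta)$ for all $f\in A^{p}$ and all $\delta$.
\end{lem}
\begin{proof}
Put $Z':=(A^{p}\otimes_{\FF_{p}}Q)[T]$ and $\fg':=\ww\otimes_{Z}Z'$, a free $Z'$-module of rank $np^{n}$. Then $\Phi$ extends to a homomorphism $T\fg'\to\fh$ of Lie algebras over $Q$. Let $\fa$ be its kernel, and let $J\subset TZ'$ be the ideal of $Z'$ generated by the coordinates of the elements of $\fa$. By Lemma~\ref{witt.lem} every element of $T^{\ell}\operatorname{End}_{Z'}(\fg')$ is a sum of products of operators $\ad(\delta)$ with $\delta\in T\fg'$. These operators preserve $\fa$, hence
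$$
T^{\ell}J\fg'\subset\fa\subset J\fg'.
$$
Since $\Phi(\fg T^{\ell+1})\neq0$ we have $J\neq TZ'$. On the other hand,
$$
np^{n}\cdot\dim_{Q}(TZ'/J)\leq\dim_{Q}(T\fg'/\fa)\leq\dim_{Q}\fh\leq np^{n}.
$$
Thus $TZ'/J$ is a line, $\fa=J\fg'$, and $\dim\fh=np^{n}$. The action of $A^{p}$ on this line defines $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local.thm}]
Fix a chart $(x;z)$ as in Lemma~\ref{slope.lem}. Let $C$ be the larger of the constants of Lemma~\ref{calculus.lem} for $R[1/z]$ and for $E$, and fix a large $e_{0}$. For $\delta\in W_{e_0}$ put
$$
\Xi(\delta):=\xi_{\theta(\tau(\delta))}\in\Der E.
$$
By Lemma~\ref{generation.lem}(a) we have $v(\Xi(\delta))\geq F(e)$ for $\delta\in W_{e}$, $e\geq e_0$, and we can choose $\delta_{e}\in W_{e}$ with $v(\Xi(\delta_{e}))=F(e)$.

\smallskip
(a) {\it The map $\Xi$ is almost a homomorphism.} Let $g,h\in P_{e}$ satisfy $\nu(\xi_{g}-\xi_{h})\geq M$, where $e\leq M\leq2e-C$. Lemma~\ref{calculus.lem}(a) shows first that $gh^{-1}\in P_{M}$, and then that
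$$
v(\xi_{\theta(g)}-\xi_{\theta(h)})\geq\min(F(M),2F(e)-C).
$$
Now let $\delta,\delta'\in W_{e}$, $\eta\in W_{e'}$ with $e'\geq e$, and $g\in P_{e_{0}}$. We use this observation to compare $\tau(\delta+\delta')$ with $\tau(\delta)\tau(\delta')$, then $\tau([\delta,\eta])$ with $(\tau(\delta),\tau(\eta))$, and finally $\tau(g\delta g^{-1})$ with $g\tau(\delta)g^{-1}$. Together with Lemma~\ref{calculus.lem}(b)--(d) for both rings, this gives
\begin{align}
v\big(\Xi(\delta+\delta')-\Xi(\delta)-\Xi(\delta')\big)&\geq2\rho e-o(e),\label{add.eq}\\
v\big(\Xi([\delta,\eta])-[\Xi(\delta),\Xi(\eta)]\big)&\geq\rho(2e+e')-o(e'),\label{bracket.eq}\\
v\big(\Xi(g\delta g^{-1})-\theta(g)\Xi(\delta)\theta(g)^{-1}\big)&\geq2\rho e-o(e)\label{conj.eq}
\end{align}
for $e\to\infty$. The error terms do not depend on $\delta,\delta',\eta,g$.

\smallskip
(b) {\it Passage to the limit.} Let $\omega$ be a non-principal ultrafilter on $\NN$. Consider the ring of sequences $(u_{e})$ in $E$ with $\lim_{\omega}v(u_{e})/e\geq0$, and divide by the ideal of those with $\lim_{\omega}v(u_{e})/e>0$. The quotient is a field $\kappa$ containing $E$. A sequence $(\eta_{e})$ in $\Der E$ with $\lim_{\omega}v(\eta_{e})/e\geq0$ induces a derivation of $\kappa$, which vanishes exactly when this limit is positive. In particular, the $\partial_{y_l}$ extend to $\kappa$. Together with (\ref{basis.eq}) this shows that $y$ is a $p$-basis of $\kappa$. Hence $\Der\kappa$ has dimension $mp^{m}$ over $\kappa^{p}$, and $\kappa^{p}\cap E=E^{p}$.

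Let $A$ be the ring of sequences in $R[1/z]$ whose orders are bounded from below. It has the $p$-basis $x$, and $\fg:=\Der A$ consists of the sequences $\eta=(\eta_{e})$ in $\Der R[1/z]$ whose orders are bounded from below. Choose $a_{e}\in E^{p}$ with $v(a_{e})/e\to\rho$, and define
$$
\Phi(\eta T^{i}):=\text{the class of }\big(a_{e}^{-i}\,\Xi(z^{ie}\eta_{e})\big)_{e}\text{ in }\Der\kappa\qquad(i\geq1).
$$
Finitely many undefined terms do not affect this class. Since $z$ and the $a_{e}$ are $p$-th powers, (\ref{add.eq}) and (\ref{bracket.eq}) show that $\Phi$ defines a homomorphism of Lie rings. The choice $\eta_{e}=z^{-ie}\delta_{ie}$ gives $\Phi(\fg T^{i})\neq0$. By Lemma~\ref{scalar.lem} we get $m=n$, and a ring homomorphism $\chi\colon A^{p}\to\kappa^{p}$ with $\Phi(f\eta T)=\chi(f)\Phi(\eta T)$. As $z$ is a unit of $A^p$, we have $\chi(z)\neq0$.

\smallskip
(c) {\it We have $\chi(R^{p})\subset E^{p}$.} Fix $f\in R^{p}$. Choose indices $l(e)$ such that $\Xi(\delta_{e})(y_{l(e)})$ has valuation $\leq F(e)+C$, and put
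$$
u_{e}:=\frac{\Xi(f\delta_{e})(y_{l(e)})}{\Xi(\delta_{e})(y_{l(e)})}\in E.
$$
This sequence does not depend on $\omega$, and its class is $\chi(f)$ for every $\omega$. We claim that there is an $\varepsilon>0$ such that
\begin{equation}\label{uniform.eq}
v\big(\Xi(f\delta)-u_{e}\,\Xi(\delta)\big)\geq(\rho+3\varepsilon)e\quad\text{for all large $e$ and all }\delta\in W_{e}.
\end{equation}
Otherwise there are $e_{1}<e_{2}<\cdots$ and $\eta_{e_{j}}\in\Der R$ such that the left hand side is $<(\rho+1/j)e_{j}$ for $e=e_j$ and $\delta=z^{e_{j}}\eta_{e_{j}}$. Put $\eta_{e}:=0$ for the other $e$, and choose $\omega$ containing the set of the $e_{j}$. Then $\Phi(f\eta T)\neq\chi(f)\Phi(\eta T)$, which contradicts (b).

Apply (\ref{uniform.eq}) to $\delta_{e+1}\in W_{e}$ and evaluate at $y_{l(e+1)}$. For large $e$ this gives
$$
v(u_{e+1}-u_{e})\geq(\rho+3\varepsilon)e-F(e+1)-C\geq2\varepsilon e.
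$$
So $u_{e}$ converges to some $u\in E$, and $v(u-u_{e})\geq2\varepsilon e$. It follows that $\chi(f)=u\in\kappa^{p}\cap E=E^{p}$. We can therefore define a ring homomorphism $\phi\colon R\to E$ by $\phi(a)^{p}:=\chi(a^{p})$. It agrees with $\chi$ on $R^{p}$, and for each $f\in R^{p}$ there is an $\varepsilon>0$ with
\begin{equation}\label{semi.eq}
v\big(\Xi(f\delta)-\phi(f)\,\Xi(\delta)\big)\geq(\rho+\varepsilon)e\quad\text{for all large $e$ and all }\delta\in W_{e}.
\end{equation}
Taking $\delta=\delta_{e}$ we get $v(\phi(f))\geq0$, hence $\phi(R)\subset\OO$. Taking $f=z$ and using $W_{e+1}=zW_{e}$ we get $F(e+1)=F(e)+v(\phi(z))$ for large $e$. Thus $v(\phi(z))=\rho$.

\smallskip
(d) {\it The map $\phi$ is equivariant for $P_{e_{0}}$.} Let $g\in P_{e_{0}}$ and $f\in R^{p}$, and put $\zeta_{e}:=\theta(g)\Xi(\delta_{e})\theta(g)^{-1}$, so that $v(\zeta_{e})=F(e)$. Apply $\Xi$ to the identity $g(f\delta_{e})g^{-1}=g(f)\cdot g\delta_{e}g^{-1}$. By (\ref{conj.eq}) and (\ref{semi.eq}) there is an $\varepsilon'>0$ such that
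$$
v\big(\theta(g)(\phi(f))\,\zeta_{e}-\phi(g(f))\,\zeta_{e}\big)\geq(\rho+\varepsilon')e
$$
for large $e$. Letting $e\to\infty$ we obtain $\theta(g)(\phi(f))=\phi(g(f))$. Taking $p$-th roots gives this for all $f\in R$.

\smallskip
(e) {\it The map $\phi$ is \'etale.} The automorphism $h_{j}:=\theta(\tau(z^{e}\partial_{x_j}))$ has depth $\geq F(e-1)$. By (d) it adds $\phi(z)^{e}$ to $\phi(x_{j})$ and fixes the other $\phi(x_{i})$. By Lemma~\ref{calculus.lem}(a), the matrix
$$
\big(\phi(z)^{-e}\,\xi_{h_{j}}(\phi(x_{i}))\big)_{i,j}
$$
differs from the identity matrix by entries of valuation $\geq2F(e-1)-C-\rho e$. So it is invertible for large $e$. Since $m=n$, the $d\phi(x_{i})$ form a basis of $\Omega_{E}$.

Assume that $\phi(f)=0$, and put $g:=\tau(fz^{e}\partial_{x_1})$. Then (\ref{linear.eq}) reads $d(\theta(g))\geq2d(\theta(g))-C'$. For large $e$ this forces $\theta(g)=1$, hence $f=0$. So $\phi$ is \'etale, and it is $U$-equivariant by Corollary~\ref{equiv.cor}.
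\end{proof}

\section{Proof of the Main Theorem, part II}\label{part2.sec}
Under the assumptions of Theorem~\ref{local.thm} we have a homomorphism from $R$ to each of the fields $E_{1},\ldots,E_{s}$. Together they give
$$
\phi\colon R\to E_{1}\times\cdots\times E_{s}=L\otimes_{L_{0}}E_{0}.
$$
The next step is the only one which uses normality.

\begin{prop}\label{integral.prop}
We have $\phi(R)\subset S$.
\end{prop}
\begin{proof}
If $m=1$, then $s=1$ and $S=\OO$, and there is nothing to prove. So let $m\geq2$. Fix a chart $(x;z)$ of $R$, an element $0\neq f\in R$, and $l\in\{1,2\}$.

The automorphisms $h_{j}:=\tau(w^{3}y_{l}^{j}\partial_{y_{1}})$ of $S$ tend to $1$ for $j\to\infty$. For large $j$ put
$$
g_{j}:=\theta^{-1}(h_{j}),\qquad g_{j}':=\tau\Big(z^{3}f\sum_{i}(g_{j}x_{i}-x_{i})\,\partial_{x_i}\Big).
$$
Then $g_{j}\to1$, and $g_{j}'\to1$ by (\ref{taylor.eq}). So for large $j$ we can define
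$$
b_{j}:=\theta(g_{j}')(y_{1})-y_{1}\in S.
$$
We compute in one factor $E$. Put $\zeta_{j}:=\sum_{i}\phi(g_{j}x_{i}-x_{i})\partial_{i}'$. By (\ref{linear.eq}),
$$
v(\xi_{h_{j}}-\zeta_{j})\geq2d(h_{j})-C',\qquad v\big(\xi_{\theta(g_{j}')}-\phi(z^{3}f)\zeta_{j}\big)\geq2d(\theta(g_{j}'))-C'.
$$
For large $j$ this implies $d(\theta(g_{j}'))=v(\phi(z^{3}f)\zeta_{j})\geq v(\zeta_{j})=d(h_{j})$, and therefore
$$
v\big(\xi_{\theta(g_{j}')}-\phi(z^{3}f)\,\xi_{h_{j}}\big)\geq2d(h_{j})-C'=2j\,v(y_{l})+\text{const}.
$$
Evaluating at $y_{1}$ and dividing by $y_{l}^{j}$, we obtain
$$
u:=w^{3}\phi(z^{3}f)=\lim_{j\to\infty}y_{l}^{-j}b_{j}.
$$
The $b_{j}$ do not depend on the factor $E$, so this holds in $L\otimes_{L_{0}}E_{0}$.

Choose a basis $\lambda_{1},\ldots,\lambda_{r}$ of the $L_{0}$-linear forms on $L$ such that $\lambda_{i}(S)\subset S_{0}$. They extend to continuous $E_{0}$-linear forms on $L\otimes_{L_0} E_{0}$. Then $\lambda_{i}(u)$ is a limit of elements of $S_{0}[1/y_{l}]$, and so its homogeneous components lie in $k'[y][1/y_{l}]$. This holds for $l=1$ and for $l=2$. Hence the components are polynomials, i.e.\ $\lambda_{i}(u)\in S_{0}$. Thus $u$ lies in the finite $S_{0}$-module $\Lambda\subset L$ spanned by the dual basis.

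For $f=1$ we find that $u_{0}:=w^{3}\phi(z^{3})$ is a non-zero element of $L$. It follows that the ring $\phi(R)$ is contained in the finite $S_{0}$-module $u_{0}^{-1}\Lambda\subset L$. So its elements are integral over $S_{0}$, and they belong to $S$ because $S$ is normal.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Exchanging $R$ and $S$ if necessary, we may assume that $\dim S\leq\dim R=n$. We still have $(p,n)\neq(2,1)$. Choose $U':=G(\mm^{e})\subset U$ such that both $U'$ and $\theta(U')$ are small. By Theorem~\ref{local.thm} and Proposition~\ref{integral.prop} we have $\dim S=n$, and there is an injective $U'$-equivariant homomorphism $\phi\colon R\to S$. It induces an isomorphism $\Omega_{K}\otimes_{K}L\simto\Omega_{L}$, because $\Omega_{L}\otimes_{L}E=\Omega_{E}$.

The dimensions being equal, the same argument applies to $\theta^{-1}$ and gives $\psi\colon S\to R$. By Corollary~\ref{central.cor} both $\psi\circ\phi$ and $\phi\circ\psi$ are the identity. So $\phi$ is an isomorphism, and $\theta(h)=\phi h\phi^{-1}$ for $h\in U'$.

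Now let $g\in U$. Since $U'$ is normal in $U$, the automorphism $g^{-1}\phi^{-1}\theta(g)\phi$ commutes with $U'$. It is trivial by Corollary~\ref{central.cor}, and so $\theta(g)=\phi g\phi^{-1}$. The same corollary shows that $\phi$ is unique.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cartan.cor}]
The ring $R=\FF_{q}[[x_{1},\ldots,x_{n}]]$ has the chart $(x;x_{1}^{p})$, and the corresponding ideal $I$ is $\mm$-primary. By Lemmas~\ref{generation.lem}(b) and~\ref{fragment.lem}, the closed commutator subgroup of the pro-$p$ group $\mathcal N_{n}(q)$ contains some $G(I^{M})$ and is therefore open. Hence $\mathcal N_{n}(q)$ is topologically finitely generated. By a theorem of \name{Serre}, all subgroups of finite index of such a pro-$p$ group are open (see \cite[Chap.~1]{DDMS}).

So the given isomorphism is defined on an open subgroup and is continuous. Its image is compact and of finite index, hence open, and the Main Theorem applies. In particular, $\Aut(\mathcal N_{n}(q))=\Aut(R)$, and the quotient by $\mathcal N_{n}(q)$ is $\Aut(R/\mm^{2})=\GL_{n}(\FF_{q})\rtimes\Aut(\FF_{q})$.
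\end{proof}

\begin{proof}[Proof of Corollary~\ref{envelope.cor}]
We use the canonical map to the commensurator, as in \cite{BEW}. Identify an open subgroup $U\subset H$ with an open subgroup of $\Aut(R)$. Conjugation by $h\in H$ is an isomorphism $U\cap h^{-1}Uh\simto hUh^{-1}\cap U$. By the Main Theorem it is induced by a unique $\phi_{h}\in\Aut(R)$. The map $h\mapsto\phi_{h}$ is a homomorphism and is the identity on $U$. Hence it is continuous and open, with discrete kernel. For large $e$ the preimage of $G(\mm^{e})$ is a non-trivial proper open normal subgroup of $H$.
\end{proof}

\begin{thebibliography}{DDMS99}

\bibitem[BEW11]{BEW}
Y.~Barnea, M.~Ershov, and T.~Weigel, \emph{Abstract commensurators of profinite groups}, Trans. Amer. Math. Soc. \textbf{363} (2011), 5381--5417.

\bibitem[Ca97]{Ca}
R.~Camina, \emph{Subgroups of the Nottingham group}, J. Algebra \textbf{196} (1997), 101--113.

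\bibitem[DDMS99]{DDMS}
J.~D. Dixon, M.~P.~F. du~Sautoy, A.~Mann, and D.~Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem[DW84]{DW}
L.~van~den Dries and A.~J. Wilkie, \emph{Gromov's theorem on groups of polynomial growth and elementary logic}, J. Algebra \textbf{89} (1984), 349--374.

\bibitem[Er10]{Er}
M.~Ershov, \emph{On the commensurator of the Nottingham group}, Trans. Amer. Math. Soc. \textbf{362} (2010), 6663--6678.

\bibitem[HM93]{HM}
H.~Hauser and G.~M\"uller, \emph{Affine varieties and Lie algebras of vector fields}, Manuscripta Math. \textbf{80} (1993), 309--337.

\bibitem[ILO14]{ILO}
L.~Illusie, Y.~Laszlo, and F.~Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque \textbf{363--364} (2014), arXiv:1207.3648.

\bibitem[Ja62]{Ja}
N.~Jacobson, \emph{Lie algebras}, Interscience, New York, 1962.

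\bibitem[Kl00]{Kl}
B.~Klopsch, \emph{Automorphisms of the Nottingham group}, J. Algebra \textbf{223} (2000), 37--56.

\bibitem[KR14]{KR}
H.~Kraft and A.~Regeta, \emph{Automorphisms of the Lie algebra of vector fields on affine $n$-space}, arXiv preprint, February 2014.

\bibitem[KS15]{KS}
K.~Kurano and K.~Shimomoto, \emph{An elementary proof of Cohen--Gabber theorem in the equal characteristic $p>0$ case}, arXiv:1510.03573.

\bibitem[La54]{La}
M.~Lazard, \emph{Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{71} (1954), 101--190.

\bibitem[Pi98]{Pi}
R.~Pink, \emph{Compact subgroups of linear algebraic groups}, J. Algebra \textbf{206} (1998), 438--504.

\bibitem[Sh00]{Sh}
A.~Shalev, \emph{Lie methods in the theory of pro-$p$ groups}, in: New horizons in pro-$p$ groups, Progr. Math., vol. 184, Birkh\"auser, 2000, pp.~1--54.

\bibitem[SF88]{SF}
H.~Strade and R.~Farnsteiner, \emph{Modular Lie algebras and their representations}, Marcel Dekker, New York, 1988.

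\end{thebibliography}

\end{document}
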